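# The logarithmic Picard group of a toric degeneration

Claude

*Autonomous unpublished manuscript*

## Introduction.

Gross and Siebert [GS1] formulate mirror symmetry as a duality between central fibres of toric degenerations. On the complex side they compute a moduli space of log Calabi–Yau spaces. On the Kähler side they define a moduli space by the dual formula, and support the definition with a conjecture about divisors. This paper proves that conjecture, after an explicit base change, for the degenerations used in their mirror construction. It also shows that the conjecture is false in general, and gives a corrected statement.

Let $k$ be an algebraically closed field of any characteristic, $R=k[[t]]$ and $K=k((t))$. Let $\mathcal X\to\operatorname{Spec}R$ be a toric degeneration of Calabi–Yau varieties [GS1, Definition 4.1]. Thus $\mathcal X$ is a normal, proper, flat algebraic space, and its central fibre $X$ is a Gorenstein union of toric varieties. The family is toroidal outside a closed set $Z$ of relative codimension at least two which contains no toric stratum. For now take $Z$ minimal. Let $(B,\mathscr P)$ be the dual intersection complex and $\mathcal M_X$ the induced log structure on $X$. Put
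$$\operatorname{Pic}^{\log}(X)=H^1(X\setminus Z,\mathcal M_X^{\rm gp}).$$
Since $\mathcal X_\eta\setminus Z$ is smooth, its Picard group is the divisor class group $\operatorname{Cl}(\mathcal X_\eta)$, and likewise for the geometric generic fibre $\mathcal X_{\bar\eta}$. **We assume throughout that**
$$H^1(X,\mathcal O_X)=H^2(X,\mathcal O_X)=0. \tag{V}$$

**Conjecture** ([GS1, Conjecture 5.10]). $\operatorname{Cl}(\mathcal X_{\bar\eta})\cong\operatorname{Pic}^{\log}(X)$.

The difficulty lies along $Z$. Consider the complex quintics
$$x_0x_1x_2x_3x_4+tf+t^2g=0 .$$
The log structure on $X\setminus Z$ does not depend on $g$. Take $f=x_0a+\ell b$ with $\ell$ linear and $a,b,\ell$ general. For $g=0$ the generic fibre is a nodal quintic containing a plane, while for general $g$ it is smooth with Picard group $\mathbb Z$. So some condition on $Z$ is needed, as Gross and Siebert anticipated. Their condition of simplicity [GS1, Definition 1.60] suffices, as does the weaker condition of *transversality* in Definition 1.5.

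**Theorem 0.1.** *Suppose that $(B,\mathscr P)$ is simple, or more generally that $X$ is transverse. Then specialization is an isomorphism*
$$\operatorname{sp}:\operatorname{Cl}(\mathcal X_\eta)\longrightarrow\operatorname{Pic}^{\log}(X),$$
*and there is an exact sequence*
$$0\longrightarrow\operatorname{Pic}^{\log}(X)\longrightarrow\operatorname{Cl}(\mathcal X_{\bar\eta})\longrightarrow H^2(B,\mathbb Z).$$
*The conjecture holds if $H_1(B,\mathbb Z)=0$. In general it holds after any finite base change whose degree annihilates the finite group $H_1(B,\mathbb Z)$.*

Smoothness of the generic fibre is no substitute for this hypothesis.

**Theorem 0.2.** *There are two toric degenerations of smooth Calabi–Yau threefolds over $\mathbb C[[t]]$, satisfying (V), with isomorphic log central fibres and different geometric Picard numbers.*

Hence no invariant of the log central fibre computes the Picard number in general. The missing information is local and lies in codimension at most three. A class on $\mathcal X_\eta$ has *local classes* in the groups $\operatorname{Cl}(\mathcal O_{\mathcal X,\bar x}[1/t])$, which are the stalks of a sheaf $\mathcal C$ on $X$. A logarithmic class has local classes in $\mathcal L_0=R^1j_*\mathcal M_X^{\rm gp}$, where $j:X\setminus Z\to X$ is the inclusion. Both sheaves are supported on $Z$, and specialization gives a map $\mathcal C\to\mathcal L_0$.

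**Theorem 0.3.** *Let $\mathcal X$ be any toric degeneration satisfying (V). Let $\ell\in\operatorname{Pic}^{\log}(X)$, and let $c$ be a section of $\mathcal C$, defined outside a closed subset of $X$ of codimension at least four, which lifts the local classes of $\ell$. Then exactly one class in $\operatorname{Cl}(\mathcal X_\eta)$ has specialization $\ell$ and local classes $c$.*

For normal crossings families with $Z=\emptyset$, Gross and Siebert point out that the conjecture should follow from Olsson's work [Ol]. In characteristic zero, the Hodge-theoretic results of [GS2], [Ru] and [FFR] give the Picard *rank* for large classes of simple degenerations. Theorem 0.1 is integral, holds in every characteristic, and allows singular generic fibres. Our method is modelled on Grothendieck's Lefschetz theory [SGA2]; see [Ko] and [BdJ] for related results on local Picard groups. The calculation in §1 is a local version of [GS1, §5.2].

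The results concern divisors only. They do not reach the larger open problems of the programme, such as whether it produces finitely many families in each dimension.

In §1 we compute the stalks of $\mathcal L_0$. In §2 we lift logarithmic line bundles to all orders and algebraize them, proving Theorem 0.3. Theorem 0.2 is proved in §3. In §4 we finish the proof of Theorem 0.1 and return to mirror symmetry.

**Conventions.** Sheaves are étale sheaves, and local rings at geometric points are strictly henselian. We write $A_{\bar x}=\mathcal O_{\mathcal X,\bar x}$. A superscript $\circ$ denotes the complement of $Z$. Codimensions are taken in $X$ unless stated otherwise. We use three standard facts.

**(F1)** The class group of a log regular (toroidal) local ring is the class group of its monoid. In particular it is generated by the boundary components. See [Is].

**(F2)** As $X$ is Cohen–Macaulay, $\mathcal H^i_W(\mathcal O_X)=0$ for $i<\operatorname{codim}W$. Hence $H^i(X\setminus W,\mathcal O)=H^i(X,\mathcal O)$ for $i\le\operatorname{codim}W-2$.

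**(F3)** Let $Y$ be equidimensional and of finite type over a field, and let $u:U\to Y$ be open with complement of codimension at least $q+2$. If $G$ is coherent on $U$, has full support and satisfies $S_{q+1}$, then $R^iu_*G$ is coherent for $i\le q$ [SGA2, Exposé VIII].

## 1. The local logarithmic Picard group

### 1.1. Slab functions

By [GS1, Theorem 4.14, Corollary 4.15], $X$ has an étale cover by the schemes
$$V(\sigma)=\operatorname{Spec}k[P_\sigma]/(z^\rho).$$
Here $\sigma$ is a maximal cell, $P_\sigma$ is the monoid of integral affine functions which are non-negative on $\sigma$, and $\rho$ is the constant function $1$. A face $\omega\subseteq\sigma$ corresponds to a normal toric stratum $V_\omega$ of codimension $\dim\omega$. For each edge $\omega$ choose a primitive tangent vector $d_\omega$. This labels its vertices $v^\pm$.

We recall the description of the log structure in [GS1, Theorem 3.22] and its proof. Away from $Z$ there are local charts $\chi:P_\sigma\to\mathcal M_X$ with $\chi(\rho)=t$. For each vertex $v$ there is a homomorphism $g_v:P_\sigma^{\rm gp}/\mathbb Z\rho\to\mathcal O^\times_{V_v}$ such that $\chi(p)$ induces the function $g_v(p)z^p$ on $V_v$ whenever $p(v)=0$. On $V_\omega$,
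$$g_{v^-}(p)/g_{v^+}(p)=f_\omega^{\langle p,d_\omega\rangle}. \tag{1}$$
The *slab function* $f_\omega$ is independent of the chart. It is regular on $V_\omega$ by [GS1, Proposition 4.20], and invertible off $Z$. If the edges of a two-dimensional face $\tau$ are oriented cyclically, then
$$\prod_{\omega\subset\tau}f_\omega^{\langle p,d_\omega\rangle}\Big|_{V_\tau}=1\quad\text{for all }p. \tag{2}$$

**Lemma 1.1.** *Let $\omega$ be an edge and $\bar x$ a point of codimension two in the open torus of $V_\omega$. Then $A_{\bar x}$ is the strict henselization of $A_0[x,y]/(xy-t^lg)$ at the origin. Here $A_0$ is a two-dimensional regular local ring with $A_0/t=\mathcal O_{V_\omega,\bar x}$, and $g$ reduces modulo $t$ to a unit times $f_\omega$.*

*Proof.* Lift the torus coordinates of $V_\omega$ to $\mathcal X$. This presents $\mathcal X$ locally as a flat family of nodal curves over a smooth $R$-scheme. Such a family is étale locally of the form $xy=h$, with $h$ a function on the base. Normality gives $h\neq0$, so $h=t^lg$ with $t\nmid g$. The computation in the proof of [GS1, Proposition 4.20] identifies $g\bmod t$ with $f_\omega$ up to a unit. ∎

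If $g$ is a unit, this equation is toroidal. So the minimal $Z$ has the following property:

**(Z)** Every point of $Z\cap X$ of codimension two is a zero of a slab function.

From now on we assume only (Z), rather than minimality.

### 1.2. The stalks

Let $\mathcal M_{[\omega]}$ be the pull-back of $\mathcal M_X$ to $V_\omega^\circ$. There is a resolution on $V(\sigma)^\circ$
$$0\to\mathcal M_X^{\rm gp}\to\bigoplus_{\dim\omega=0}\mathcal M_{[\omega]}^{\rm gp}\to\bigoplus_{\dim\omega=1}\mathcal M_{[\omega]}^{\rm gp}\to\cdots, \tag{3}$$
whose differentials are signed restrictions. Indeed, the analogous complex for $\mathcal O^\times$ is exact on all of $V(\sigma)$ by [GS1, Proposition A.2 and §A.3]. For $\overline{\mathcal M}{}^{\rm gp}_X$, the stalks are augmented cochain complexes of polytopes with constant coefficients.

By [GS1, Lemma 5.13], $\mathcal M^{\rm gp}_{[\omega]}$ is an extension of a constant sheaf by the sheaf $\mathcal U_\omega$ of rational functions invertible on the open torus of $V_\omega$. For a vertex $v$ it equals $\mathcal U_v\times t^{\mathbb Z}$.

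**Lemma 1.2.** *Sections of $\mathcal M_X^{\rm gp}$ extend uniquely across closed subsets of $X^\circ$ of codimension at least two.*

*Proof.* This holds for each $\mathcal M^{\rm gp}_{[v]}$ by normality. A section of $\mathcal M^{\rm gp}_{[\omega]}$ is determined by its restriction to a dense open subset of $V^\circ_\omega$. So the extensions still agree along the strata of codimension one, and (3) applies. ∎

Put $\mathcal G_0=j_*\mathcal M_X^{\rm gp}$. Let $\bar x$ lie in the open torus of $V_\tau$. For a face $\omega\subseteq\tau$, let $S_\omega=\operatorname{Spec}\mathcal O_{V_\omega,\bar x}$, and let $\operatorname{Div}_\omega$ be the group of Weil divisors on $S_\omega$ supported in $Z$.

The generic point $\zeta$ of $S_\tau$ does not lie in $Z$. By (F1), the class group of $S_\omega$ maps isomorphically to the class group of its local ring at $\zeta$. Therefore all elements of $\operatorname{Div}_\omega$ are principal, and they can be restricted to smaller strata. Define the group of *balanced* divisors by
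$$\operatorname{Bal}_{\bar x}=\ker\Big(\bigoplus_{\dim\omega=1}\operatorname{Div}_\omega\longrightarrow\bigoplus_{\dim\omega=2}\operatorname{Div}_\omega\Big).$$

**Proposition 1.3.** *There is an exact sequence*
$$0\to\mathcal O_{X,\bar x}^\times\to\mathcal G_{0,\bar x}\to\operatorname{Aff}(\tau,\mathbb Z)\xrightarrow{\ \partial\ }\operatorname{Bal}_{\bar x}\to\mathcal L_{0,\bar x}\to0,$$
*where $\partial p=(\langle p,d_\omega\rangle\operatorname{div}f_\omega)_\omega$.*

*Proof.* Let $\Gamma^\bullet$ be the complex with terms $\Gamma_\omega=\Gamma(S_\omega^\circ,\mathcal M^{\rm gp}_{[\omega]})$. For a vertex $v$, the group $H^1(S_v^\circ,\mathcal U_v)$ injects into the Picard group of the complement of the toric boundary in $S_v^\circ$, which vanishes by (F1). Also $H^1(S_v^\circ,\mathbb Z)=0$ by normality. So (3) gives
$$\mathcal G_{0,\bar x}=H^0(\Gamma^\bullet),\qquad\mathcal L_{0,\bar x}=H^1(\Gamma^\bullet).$$

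Every stratum of $S_\omega^\circ$ is irreducible and has $\zeta$ in its closure. A section of $\overline{\mathcal M}{}_X^{\rm gp}$ over $S_\omega^\circ$ is therefore determined by its germ at $\zeta$, which lies in $\operatorname{Aff}(\tau,\mathbb Z)$.

All such germs lift to $\Gamma_\omega$. To see this, put $s_v(p)=g_v(p)^{-1}\chi(p)$ on $V_v$. Then $s_v(\rho)=t$, and $s_v(p)=z^p\in\mathcal U_v$ if $p(v)=0$. So $s_v$ is independent of the chart, and is defined on all of $S_v^\circ$. We obtain an exact sequence of complexes
$$0\to\mathcal O^\times(S_\bullet^\circ)\to\Gamma^\bullet\to C^\bullet(\tau,\operatorname{Aff}(\tau,\mathbb Z))\to0 .$$
The last term is the cellular cochain complex of the polytope $\tau$, so it has cohomology only in degree zero.

The first term sits in the exact sequence
$$0\to\mathcal O^\times(S_\bullet)\to\mathcal O^\times(S^\circ_\bullet)\to\operatorname{Div}_\bullet\to0 .$$
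Here $\mathcal O^\times(S_\bullet)$ resolves $\mathcal O^\times_{X,\bar x}$, and $\operatorname{Div}_v=0$ for vertices $v$. Thus $\mathcal O^\times(S_\bullet^\circ)$ has $H^0=\mathcal O^\times_{X,\bar x}$ and $H^1=\operatorname{Bal}_{\bar x}$. Finally, (1) gives $s_{v^+}(p)/s_{v^-}(p)=f_\omega^{\langle p,d_\omega\rangle}$. So the connecting map is $\partial$, up to an overall sign. ∎

*Remark 1.4.* If no slab function vanishes at $\bar x$, then $\mathcal L_{0,\bar x}=0$. Together with Lemma 1.2, this shows that $\operatorname{Pic}^{\log}(X)$ is the same for all $Z$ satisfying (Z). It agrees with the group computed in [GS1, §5.2], where $Z$ is the union of the zero loci of the slab functions.

### 1.3. Transversality and simplicity

Let $\tau$ be a two-dimensional cell with cyclically oriented edges, and let $D$ be a prime divisor in the open torus of $V_\tau$. Put $a_\omega=\operatorname{ord}_D(f_\omega|_{V_\tau})\geq 0$. By (2), $\sum a_\omega d_\omega=0$. So the $a_\omega d_\omega$ are the edge vectors of a lattice polygon $\Delta_D$, which may be a segment or a point.

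**Definition 1.5.** The log space $X$ is *transverse* if the following hold.

- **(T1)** For each edge $\omega$, the zero scheme of $f_\omega$ in the open torus of $V_\omega$ is regular in codimension one.
- **(T2)** Each $\Delta_D$ is a standard simplex of dimension $0$, $1$ or $2$.

These conditions are related to local rigidity in [GS3]. The quintic degeneration with general $f$ is transverse but not simple.

**Proposition 1.6.** *If $X$ is transverse, then $\mathcal L_{0,\bar x}=0$ at every point $\bar x$ of codimension at most three.*

*Proof.* We may assume $\bar x\in Z$, so that $\dim\tau<\operatorname{codim}\bar x$. If $\dim\tau=0$, there are no edges. If $\dim\tau=1$, then by (T1) the slab function is a unit or a regular parameter. By (Z) its divisor generates $\operatorname{Div}_\tau$, so $\partial$ is onto.

If $\dim\tau=2$, then $\bar x$ is the generic point of a divisor $D\subset V_\tau$. By (T2) each $a_\omega$ is $0$ or $1$, so $f_\omega$ is a unit or a regular parameter. Hence $\operatorname{Bal}_{\bar x}$ is the group of integer vectors with sum zero, indexed by the edges with $a_\omega=1$. If there are any such edges, their directions are $d,-d$ with $d$ primitive, or $d_1,d_2,-d_1-d_2$ with $d_1,d_2$ a lattice basis. In both cases $\partial$ is onto. ∎

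**Proposition 1.7.** *If $(B,\mathscr P)$ is simple, then $X$ is transverse.*

*Proof.* We use the description of the slab functions in the proof of [GS1, Theorem 5.2(2)]. We have $f_\omega=u_0+\dots+u_q$, where $u_i=c_iz^{m_i}$, $c_i\ne0$, and the $m_i$ are the vertices of an elementary simplex. On the torus, the singular locus of $\{f_\omega=0\}$ is given by the linear equations
$$\sum_i u_i\,(1,m_i)=0 .$$

Elementary simplices of dimension at most two are standard. Thus any three or fewer of the vectors $(1,m_i)$ are linearly independent over $k$, in every characteristic. For $q\le1$ there are therefore no singular points. For $q\ge2$ the equations have rank at least three. The map $(u_i/u_0)_i$ from the torus to $\mathbb G_m^q$ is flat, so the singular locus has codimension at least three in the torus. This proves (T1).

Now let $\dim\tau=2$, and let $\Omega_1,\dots,\Omega_r$ be the sets of edges in the definition of simplicity, with $r$ minimal. By [GS1, Corollary 5.8] and its proof, $f_\omega|_{V_\tau}$ is a unit unless $\omega$ lies in some $\Omega_i$. In that case it cuts out a reduced irreducible divisor $Z_i$, and the $Z_i$ are distinct. Moreover $\Omega_i$ consists of two parallel edges, or of three edges whose directions form a standard triangle. This is (T2). ∎

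## 2. From the central fibre to the generic fibre

### 2.1. Infinitesimal lifting

Let $\mathcal M$ be the divisorial log structure on $\mathcal X^\circ$. Then $\mathcal M^{\rm gp}$ is the direct image of $\mathcal O^\times$ from the generic fibre [GS1, Lemma 3.3]. The first higher direct image vanishes by (F1). So for $S=\mathcal X$ or $S=\operatorname{Spec}A_{\bar x}$,
$$H^1(S^\circ,\mathcal M^{\rm gp})=\operatorname{Cl}(S_\eta).$$
Restriction to the central fibre defines $\operatorname{sp}$. The sheaf $\mathcal C$ is the restriction to $X$ of the first higher direct image of $\mathcal M^{\rm gp}$ under $\mathcal X^\circ\to\mathcal X$.

Let $X_m$ and $S_m$ be the subspaces defined by $t^{m+1}=0$, and let $\mathcal M_m$ be the induced log structure on $X_m^\circ$. Put
$$\mathcal G_m=j_*\mathcal M_m^{\rm gp},\qquad\mathcal L_m=R^1j_*\mathcal M_m^{\rm gp}.$$
On $X^\circ$, the map $a\mapsto1+t^{m+1}a$ gives an exact sequence
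$$0\to\mathcal O_X\to\mathcal M_{m+1}^{\rm gp}\to\mathcal M_m^{\rm gp}\to0. \tag{4}$$
By induction, Lemma 1.2 therefore holds for every $\mathcal M_m^{\rm gp}$.

Let $W_0$ be the union of the components of $Z\cap X$ of codimension at least three and of the intersections of $Z$ with the strata of codimension two. Then $\operatorname{codim}W_0\ge3$.

**Lemma 2.1.**

1. *For $\bar x\notin W_0$, the map $A_{\bar x}[1/t]^\times\to\mathcal G_{m,\bar x}$ is onto, with kernel $1+t^{m+1}A_{\bar x}$.*
2. *The sequence $0\to\mathcal O_X\to\mathcal G_{m+1}\to\mathcal G_m\to0$ is exact on all of $X$.*

*Proof.* (1) Off $Z$ this is the definition of $\mathcal M_m$. A point of $(Z\cap X)\setminus W_0$ lies in the open torus of a stratum of codimension one, and is a zero of its slab function. Proposition 1.3 then gives $\mathcal G_{0,\bar x}=\mathcal O^\times_{X,\bar x}\times t^{\mathbb Z}$. The kernel of $\mathcal G_m\to\mathcal G_0$ is $1+t\mathcal O_{X_m}$ by (F2). This proves surjectivity.

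An element of the kernel is a unit at every height one prime of $A_{\bar x}$, hence a unit. It is congruent to $1$ modulo $t^{m+1}$ off $Z$, hence everywhere.

(2) We must show that the connecting map $\mathcal G_m\to R^1j_*\mathcal O=\mathcal H^2_{Z\cap X}(\mathcal O_X)$ of (4) vanishes. By (1), its image is supported on $W_0$. Since the lower local cohomology sheaves along $Z\cap X$ vanish, the subsheaf of sections supported on $W_0$ is $\mathcal H^2_{W_0}(\mathcal O_X)$. This is zero by (F2). ∎

**Lemma 2.2.** *Let $S=\mathcal X$ or $S=\operatorname{Spec}A_{\bar x}$. A class in $\operatorname{Cl}(S_\eta)$ is zero if its image in $H^1(S_m^\circ,\mathcal M_m^{\rm gp})$ is zero for every $m$.*

*Proof.* The maps $\Gamma(S_0,\mathcal G_{m+1})\to\Gamma(S_0,\mathcal G_m)$ are onto, by Lemma 2.1(2) and the vanishing of $H^1(S_0,\mathcal O)$. So the $\mathcal M^{\rm gp}$-torsor of our class has compatible trivializations on all $S_m^\circ$.

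The sheaf $\overline{\mathcal M}{}^{\rm gp}$ is supported on $S_0^\circ$. The trivialization for $m=0$ therefore reduces the torsor to a line bundle on $S^\circ$, which is compatibly trivialized on all $S_m^\circ$. Let $F$ be its reflexive extension to $S$. We get compatible maps $F\to j_*\mathcal O_{S_m^\circ}=\mathcal O_{S_m}$.

The map for $m=0$ lifts to a map $F\to\mathcal O_S$. For $S=\mathcal X$ this follows from Grothendieck's existence theorem [Kn, Chapter V]. In the local case it follows from $\operatorname{Hom}(F,\widehat A_{\bar x})=\operatorname{Hom}(F,A_{\bar x})\otimes\widehat A_{\bar x}$, with the $t$-adic completion.

The lift is an isomorphism along $S_0^\circ$. So $F\cong\mathcal O_S(-E)$ for an effective Weil divisor $E$ with $E\cap S_0\subset Z$. But every prime divisor of $S$ meets $S_0$ in codimension at most one. Hence $E=0$. ∎

For an open set $U$ with $X^\circ\subset U\subset X$, the Leray spectral sequence gives
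$$0\to H^1(U,\mathcal G_m)\to H^1(X^\circ,\mathcal M_m^{\rm gp})\to\Gamma(U,\mathcal L_m)\to H^2(U,\mathcal G_m). \tag{5}$$

**Proposition 2.3.** *Let $D\in\operatorname{Cl}(\mathcal X_\eta)$. If $\operatorname{sp}(D)=0$ and the local classes of $D$ vanish in codimension two, then $D=0$.*

*Proof.* The local classes of $D$ form a section of $\mathcal C$ whose support $W\subset Z$ is closed of codimension at least three. Put $U=X\setminus W$. By (5), the restriction of $D$ to $X_m^\circ$ lies in $H^1(U,\mathcal G_m)$. By (V) and (F2), $H^1(U,\mathcal O)=0$. So Lemma 2.1(2) shows that $H^1(U,\mathcal G_m)$ injects into $H^1(U,\mathcal G_0)$. All these restrictions therefore vanish, and Lemma 2.2 applies. ∎

### 2.2. Algebraization

The reflexive sheaves attached to logarithmic line bundles need not be Cohen–Macaulay, even off $Z$. So (F3) does not apply to them directly. It will be enough that their failure to be Cohen–Macaulay in codimension two is killed by a power of $t$.

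**Proposition 2.4.** *Let $U\subset X$ be open with complement of codimension at least three. Let $(F_m)$ be an inverse system of coherent $\mathcal O_{X_m}$-modules on $U$. Suppose that at each $\bar x\in U$ it is isomorphic to $(F_{\bar x}/t^{m+1}F_{\bar x})$ for a reflexive $A_{\bar x}$-module $F_{\bar x}$ of rank one. Then, after removing a closed set of codimension at least three from $U$, there is a reflexive sheaf $F$ of rank one on $\mathcal X$ with $(F/t^{m+1}F)|_U\cong(F_m)$.*

*Proof. Step 1: a coherent sheaf containing the obstructions.* The locus $\Sigma$ where $F_0$ is not Cohen–Macaulay has codimension at least two. Let $G_m$ be the direct image in $U$ of $F_m|_{U\setminus\Sigma}$. It is coherent by (F3), satisfies $S_2$, and contains $F_m$. At a point $\bar x\in\Sigma$ of codimension two,
$$(G_m/F_m)_{\bar x}=H^1_{\mathfrak m}(F_{\bar x}/t^{m+1}F_{\bar x})=\ker\big(t^{m+1}\text{ on }H^2_{\mathfrak m}(F_{\bar x})\big),$$
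and the transition maps are multiplication by $t$.

The ring $A_{\bar x}$ is Gorenstein of dimension three, and $F_{\bar x}$ is Cohen–Macaulay on its punctured spectrum. So $H^2_{\mathfrak m}(F_{\bar x})$ has finite length, by local duality. There are finitely many such points. Hence for some $a$, the map $G_a/F_a\to G_0/F_0$ vanishes in codimension two.

Remove a closed set of codimension at least three from $U$, so that this map vanishes and $G_a$ is Cohen–Macaulay. Then $F_a\to F_0$ factors through $G_a$. Write $u:U\to X$ for the inclusion. By (F3), the sheaves $u_*F_m$ and $R^1u_*G_a$ are coherent. Therefore so is
$$I=\operatorname{im}(R^1u_*F_a\to R^1u_*F_0).$$

*Step 2: stabilization.* Let $\delta_m:u_*F_m\to R^1u_*F_0$ be the connecting map of
$$0\to F_0\xrightarrow{t^{m+1}}F_{m+1}\to F_m\to0 .$$
This sequence receives a map from $0\to F_a\to F_{m+a+1}\to F_m\to0$, so $\operatorname{im}\delta_m\subset I$. Also $\delta_{m+1}\circ t=\delta_m$. The images of the $\delta_m$ thus increase, and are constant for $m\ge b$, say.

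Let $V$ be affine and étale over $X$, and let $s\in\Gamma(V,u_*F_m)$ with $m>b$. There is $s'\in\Gamma(V,u_*F_b)$ with $\delta_m(s-t^{m-b}s')=0$. So $s$ lifts to level $m+1$ after a change which does not affect its image at level $m-b-1$. Iterating, we see that $\Gamma(V,u_*F_{m+b+1})$ and
$$M_V=\varprojlim_i\Gamma(V,u_*F_i)$$
have the same image in $\Gamma(V,u_*F_m)$, for every $m$.

*Step 3: conclusion.* Put $F'_m=\operatorname{im}(u_*F_{m+b+1}\to u_*F_m)$. This sheaf is coherent and extends $F_m$. Since $t$ is a non-zero-divisor on each $F_{\bar x}$, the kernel of $M_V\to\Gamma(V,u_*F_m)$ is $t^{m+1}M_V$. So $\Gamma(V,F'_m)=M_V/t^{m+1}M_V$, and $(F_m')$ is a coherent formal sheaf along all of $X$.

By Grothendieck's existence theorem it comes from a coherent sheaf on $\mathcal X$. That sheaf is reflexive of rank one along $U$, as can be checked on completions. Take $F$ to be its double dual. ∎

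### 2.3. Proof of Theorem 0.3

Uniqueness is Proposition 2.3. For existence, let $c$ be defined on $U=X\setminus W$ with $\operatorname{codim}W\ge4$. As $\mathcal C$ is supported on $Z$, we may assume $W\subset Z$.

*Step 1: formal lifting.* By (V) and (F2), $H^1(U,\mathcal O)=H^2(U,\mathcal O)=0$. So by Lemma 2.1(2), the map $H^i(U,\mathcal G_{m+1})\to H^i(U,\mathcal G_m)$ is bijective for $i=1$ and injective for $i=2$. Let $c_m\in\Gamma(U,\mathcal L_m)$ be the image of $c$.

Starting from $\ell_0=\ell$, we construct compatible classes $\ell_m\in H^1(X^\circ,\mathcal M_m^{\rm gp})$ with local classes $c_m$. Suppose $\ell_m$ is given. In (5), the image of $c_{m+1}$ in $H^2(U,\mathcal G_{m+1})$ maps to zero in $H^2(U,\mathcal G_m)$, so it is zero. Hence some class at level $m+1$ has local classes $c_{m+1}$. Its restriction differs from $\ell_m$ by an element of $H^1(U,\mathcal G_m)$. Correct it by the lift of that element.

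Choose torsors $T_m$ representing the $\ell_m$, and isomorphisms $T_{m+1}|_{X_m^\circ}\cong T_m$.

*Step 2: coherent sheaves.* At each generic point of $X$, the quotient $T_0/\mathcal O^\times$ is a $\mathbb Z$-torsor, hence trivial. Fix a section of each.

Let $V\to\mathcal X\setminus(W\cup W_0)$ be étale. A reflexive sheaf of rank one on $V$ defines a line bundle on $V^\circ_\eta$, hence an $\mathcal M^{\rm gp}$-torsor on $V^\circ$. A *model* of $T_m$ on $V$ is such a sheaf $F_V$ with local classes $c$, together with an isomorphism between its torsor and $T_m$ over $X_m^\circ$. We require that, at the generic points of the central fibre, generators of $F_V$ correspond to the fixed sections.

Models exist étale locally. Indeed, $T_m$ has local classes $c_m$, and the last requirement is met by twisting with components of the central fibre.

Any two models are locally isomorphic, by an isomorphism unique up to $1+t^{m+1}\mathcal O$. To see this, note that their torsors are locally isomorphic, both having local classes $c$. By Lemma 2.1(1), the isomorphism can be made compatible with the identifications with $T_m$, uniquely up to $1+t^{m+1}\mathcal O$. It then identifies the two sheaves in codimension one, hence everywhere.

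So the sheaves $F_V/t^{m+1}F_V$ glue canonically to a coherent sheaf $F_m$ on $X\setminus(W\cup W_0)$. At a geometric point, the identification of a model with $T_m$ lifts to one with $T_{m+1}$, by Lemma 2.1(2). Thus $(F_m)$ satisfies the hypothesis of Proposition 2.4. Let $F$ be the resulting sheaf on $\mathcal X$, let $U'$ be the open set on which $(F/t^{m+1}F)\cong(F_m)$, and let $D\in\operatorname{Cl}(\mathcal X_\eta)$ be the class of $F$.

*Step 3: identification.* Fix $m$. At a point of $U'$, the $t$-adic completions of $F$ and of a model $F_V$ are isomorphic. Approximating this isomorphism and using Nakayama's lemma gives a local isomorphism $F\to F_V$ which lifts $F/t^{m+1}F\cong F_m$. It is unique up to $1+t^{m+1}\mathcal O$.

The induced isomorphisms of $\mathcal M^{\rm gp}_m$-torsors therefore glue over $U'\cap X^\circ$. They extend over $X^\circ$ by Lemma 1.2 for $\mathcal M_m^{\rm gp}$. So $D$ restricts to $\ell_m$ for every $m$, and in particular $\operatorname{sp}(D)=\ell$. For $\bar x\in U$, the class $D_{\bar x}-c_{\bar x}$ maps to zero in every $\mathcal L_{m,\bar x}$. It vanishes by Lemma 2.2. ∎

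**Corollary 2.5.** *If all slab functions have reduced divisors, then $\operatorname{sp}$ is injective. If $X$ is transverse, then $\operatorname{sp}$ is bijective.*

*Proof.* Let $\bar x\in Z\cap X$ have codimension two. If $f_\omega$ has reduced divisor, then $t,g$ in Lemma 1.1 are regular parameters of $A_0$. So $A_{\bar x}$ is toroidal, with boundary components $(x,t)$, $(y,t)$, $(x,g)$ and $(y,g)$. After inverting $t$, the first two disappear and the last two become $(x)$ and $(y)$. By (F1), $\mathcal C_{\bar x}=0$. Proposition 2.3 now gives injectivity.

If $X$ is transverse, Proposition 1.6 shows that the local classes of any $\ell$ are supported in codimension at least four. Apply Theorem 0.3 with $c=0$. ∎

## 3. Two smoothings of one log Calabi–Yau space

In this section $k=\mathbb C$.

**Lemma 3.1.** *For every toric degeneration $\mathcal X$ there is an integer $N$ with the following property. Let $\mathcal X'$ be proper and flat over $R$, with smooth generic fibre, and isomorphic to $\mathcal X$ modulo $t^N$. Then $\mathcal X'$ is a toric degeneration with singular set $Z\cap X$. It induces the same log structure on $X^\circ$ over the standard log point.*

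*Proof.* Cover $X^\circ$ by finitely many étale toroidal charts of $\mathcal X$, with targets $\operatorname{Spec}E_i$, where $E_i=k[P_i]\otimes_{k[t]}R$. Each $E_i[1/t]$ is smooth over $K$.

Elkik's approximation theorem ([El], [GR, Proposition 5.4.13]) provides an integer $h$ with the following property. If $N>2h$ and $A'$ is an $R$-algebra which is $t$-torsion free and henselian along $t$, then every $R$-algebra map $E_i\to A'/t^N$ agrees modulo $t^{N-h}$ with an $R$-algebra map $E_i\to A'$.

Apply this to the local rings of $\mathcal X'$ at points of $X^\circ$. The resulting maps to $\operatorname{Spec}E_i$ are étale modulo $t$, hence étale by flatness. So $\mathcal X'$ is toroidal off $Z\cap X$. It is normal, having reduced central fibre and smooth generic fibre. Its generic fibre is connected because $X$ is.

Corresponding charts give local isomorphisms between the two log structures on $X^\circ$. Choose $a$ such that all generators of the $P_i$ divide $t^a$. A function dividing $t^a$ is determined, up to a factor in $1+t\mathcal O$, by its class modulo $t^{a+1}$. So for $N>h+a$ the local isomorphisms do not depend on the charts, and they glue. ∎

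The example rests on the two smoothing components of the cone over the del Pezzo surface of degree six [Al]. This singularity also appears in [GS1, Example 4.28]. For Calabi–Yau threefolds with several smoothings, see [Gr].

*Proof of Theorem 0.2.* Let $S\subset\mathbb P^6$ be the del Pezzo surface of degree six, with coordinates $x_0,\dots,x_6$ such that $x_0=0$ is its toric boundary. Let $Y\subset\mathbb P^8$ be the double cone over $S$, with further coordinates $y_1,y_2$. It is a Gorenstein toric Fano fourfold with $\omega_Y=\mathcal O(-3)$. For a general cubic $s$, the equation
$$x_0y_1y_2+ts=0$$
defines a toric degeneration $\mathcal X$ in $Y$ [GS1, Example 4.2(1)]. Its central fibre is the toric boundary of $Y$, which satisfies (V). Take $N$ as in Lemma 3.1.

Let $Y_1\subset\mathbb P^8$ be the Segre variety $\mathbb P^2\times\mathbb P^2$. Let $Y_2\subset\mathbb P^8$ be the cone over the Segre variety $(\mathbb P^1)^3\subset\mathbb P^7$. Both are arithmetically Cohen–Macaulay. In suitable coordinates, each meets $\{y_1=y_2=0\}$ in $S$.

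Define $\mathcal Y_i\subset\mathbb P^8_R$ by substituting $t^Ny_1,t^Ny_2$ for $y_1,y_2$ in the equations of $Y_i$. The coordinate ring of $Y_i$ is free over $\mathbb C[y_1,y_2]$, so $\mathcal Y_i$ is flat over $R$. It is the constant family $Y$ modulo $t^N$, and its generic fibre is $Y_i\otimes K$. For a general cubic $s_i$, let
$$\mathcal X_i=\mathcal Y_i\cap\{x_0y_1y_2+ts+t^Ns_i=0\}.$$

As $s_i$ varies, these cubics are Zariski dense among all cubics over $K$. So the generic fibre of $\mathcal X_i$ is smooth, and for $i=2$ it misses the vertex. By Lemma 3.1, $\mathcal X_1$ and $\mathcal X_2$ are toric degenerations with the same log central fibre.

The geometric generic fibre of $\mathcal X_1$ is a smooth hypersurface of bidegree $(3,3)$ in $\mathbb P^2\times\mathbb P^2$. It has Picard number two by the Lefschetz theorem. That of $\mathcal X_2$ is a finite cover of $(\mathbb P^1)^3$, so it has Picard number at least three. ∎

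Here (T2) fails: along the vertex line of $Y$ the polygons $\Delta_D$ are hexagons. In the quintic example of the introduction it is (T1) that fails.

## 4. The geometric generic fibre and mirror symmetry

### 4.1. Base change

*Proof of Theorem 0.1.* Proposition 1.7 and Corollary 2.5 show that $\operatorname{sp}$ is an isomorphism.

Let $K'/K$ be an extension of degree $e$. Its ring of integers is $R'=k[[t']]$, where $t=ut'^e$ and $u\equiv1 \pmod{t'}$. In a toroidal chart, replace $z^p$ by $u^{-p(v)}z^p$ for a fixed vertex $v$. This shows that $\mathcal X\otimes R'$ is again a toric degeneration. Its central fibre $X'$ has the same underlying space and slab functions as $X$, so it is transverse. The sheaf $\mathcal M_{X'}^{\rm gp}$ is obtained from $\mathcal M_X^{\rm gp}$ by adjoining an $e$-th root of $t$.

By [GS1, Lemmas 5.11 and 5.13], $\operatorname{Pic}^{\log}(X)=H^1(\Gamma^\bullet)$, where $\Gamma^\bullet$ is the barycentric complex of global sections of $\mathcal M_X^{\rm gp}$ on the normalized strata. The powers of $t$ form a subcomplex, which is the simplicial cochain complex of $B$. The quotient complex is the same for $X$ and $X'$, because $H^1(\,\cdot\,,\mathbb Z)$ vanishes on normal varieties. Let $H$ be its first cohomology group.

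By (V) and [GS1, Proposition 2.37], $H^1(B,k)=H^2(B,k)=0$. Thus $H^1(B,\mathbb Z)=0$, and $H^2(B,\mathbb Z)$ is finite and dual to $H_1(B,\mathbb Z)$. Let $\kappa:H\to H^2(B,\mathbb Z)$ be the connecting map for $X$. Then the connecting map for $X'$ is $e\kappa$. Corollary 2.5 over $R'$ gives
$$\operatorname{Cl}(\mathcal X_\eta\otimes K')=\operatorname{Pic}^{\log}(X')=\ker(e\kappa)\subset H,$$
compatibly with further extensions. Passing to the limit over $K'$ yields $\operatorname{Cl}(\mathcal X_{\bar\eta})=H$. All remaining assertions follow. ∎

**Example 4.1.** The map $\kappa$ can be non-zero. Let $k=\mathbb C$ and $C=\{uv=tw^2\}\subset\mathbb P^2_R$. Let $\iota$ act on the fibre product $C^4$ by exchanging $u_i$ and $v_i$ in every factor. For a general $\iota$-invariant form $s$ of degree $(1,1,1,1)$, put
$$\widetilde{\mathcal X}=\{w_1w_2w_3w_4=ts\}\subset C^4 .$$
The invariant forms have no base points, so Bertini's theorem applies on the generic fibre and on every stratum.

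The central fibre is a union of $64$ copies of $(\mathbb P^1)^3$. The family is toroidal except where $t$, $s$ and two of the $w_i$ vanish. The non-trivial slab functions are restrictions of $s$, and each $\Delta_D$ is a point, a unit segment or a standard triangle. The only fixed point of $\iota$ on the central fibre of $C^4$ has all $w_i\neq0$. So $\iota$ acts freely on $\widetilde{\mathcal X}$, and $\mathcal X=\widetilde{\mathcal X}/\iota$ is a toric degeneration with transverse central fibre satisfying (V).

On $C_\eta\cong\mathbb P^1$ the involution is $z\mapsto t/z$. Let $L$ be the pull-back of $\mathcal O_{\mathbb P^1}(1)$ to $\widetilde{\mathcal X}_\eta$ from the first factor. Every lift of $\iota$ to $L$ has square $a^2t$ for some $a\in K^\times$. So $L$ descends to the quotient over $K(\sqrt t)$, but not over $K$. Hence $\operatorname{Pic}^{\log}(X)\to\operatorname{Cl}(\mathcal X_{\bar\eta})$ is not onto.

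### 4.2. Mirror symmetry

Let $\check\Lambda$ be the local system of integral cotangent vectors on the smooth part of $B$, and let $i$ be the inclusion of that part into $B$. The simplices $\Delta(\tau)$ below are those in the definition of simplicity. They are standard whenever $\dim B\le3$.

**Corollary 4.2.** *Let $(B,\mathscr P)$ be simple. Then, in every characteristic,*
$$\operatorname{Cl}(\mathcal X_{\bar\eta})\otimes\mathbb Q\cong H^1(B,i_*\check\Lambda)\otimes\mathbb Q .$$
*Suppose also that $H_1(B,\mathbb Z)=H_2(B,\mathbb Z)=0$ and that all $\Delta(\tau)$ are standard. Then*
$$\operatorname{Cl}(\mathcal X_{\bar\eta})\cong H^1(B,i_*\check\Lambda).$$
*If moreover $X$ is polarized, then $\operatorname{Cl}(\mathcal X_{\bar\eta})\otimes k^\times$ is a subgroup of finite index in the moduli space of positive log Calabi–Yau spaces with the Legendre dual data, taken up to isomorphisms preserving the dual intersection complex.*

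*Proof.* The two isomorphisms combine Theorem 0.1 with [GS1, Corollary 5.21]. By [GS1, Theorems 5.4 and 5.24], the moduli space is $H^1(B,i_*\check\Lambda\otimes k^\times)$. By the universal coefficient theorem, it contains $H^1(B,i_*\check\Lambda)\otimes k^\times$ with finite quotient $\operatorname{Tor}(H^2(B,i_*\check\Lambda),k^\times)$. ∎

Under these hypotheses, the lattice underlying the log Kähler moduli space of [GS1] is the actual divisor class group of every smoothing. For degenerations that are not transverse, Theorem 0.3 specifies the local data that must be added to the log central fibre to recover that group.
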